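\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Breaking Otter's Threshold in Supercritical Stochastic Block Models:\\ A Short Proof by Counting Trees and Cycles along a Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

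\begin{document}
\maketitle

\begin{abstract}
Two sparse graphs are subsampled with probability $s$ from a stochastic block model with two symmetric communities, average degree $\lambda$ and bias $\epsilon$, and one of them is relabeled at random. Chen, Ding, Gong and Li proved that if $\epsilon^2\lambda s>1$, then such a pair can be distinguished in polynomial time from two independent block models even when $s$ is slightly below $\sqrt\alpha$, where $\alpha\approx0.338$ is Otter's constant. We give a short proof of their theorem, with an explicit margin below $\sqrt\alpha$.

The test counts \emph{garlands}: paths in which each vertex carries a small rooted tree or a long cycle. The covariance of these counts factorizes along the path, so the signal-to-noise ratio is a power of a single number. Rooted trees contribute exactly $1$ to this number at $s=\sqrt\alpha$, and the cycle adds a positive amount.
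\end{abstract}

\tableofcontents

\section{Introduction}

Given two networks with their vertex names removed, one would like to decide whether they are noisy copies of a single network. This is the detection counterpart of graph matching, and it is best understood for correlated Erd\H{o}s--R\'enyi graphs \cite{PG11}. For that model, Mao, Wu, Xu and Yu \cite{MWXY24} found a polynomial-time test that succeeds when the correlation exceeds $\sqrt\alpha$. Here $\alpha\approx0.338$ is Otter's constant, the reciprocal of the growth rate of the number of unlabeled trees. Ding, Du and Li \cite{DDL23} gave evidence that efficient tests cannot do better on sparse graphs. This paper concerns the effect of community structure on that threshold.

\begin{DEF}[Stochastic block model]
Fix $\lambda>0$ and $\epsilon\in(0,1)$, and draw $\sigma$ uniformly from $\{-1,+1\}^n$. Given $\sigma$, each pair $\{i,j\}\subset[n]$ is an edge independently with probability $(1+\epsilon\sigma_i\sigma_j)\lambda/n$. The law of this graph is denoted by $\mathcal S(n,\frac\lambda n,\epsilon)$.
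\end{DEF}

\begin{DEF}[Correlated stochastic block model]
Fix also $s\in(0,1)$, and draw $G\sim\mathcal S(n,\frac\lambda n,\epsilon)$. Form two subgraphs of $G$ independently, each by keeping every edge independently with probability $s$. Let $A$ be the first, and let $B$ be the second with its vertices relabeled by an independent uniform permutation $\pi_*$. The law of $(A,B)$ is denoted by $\Pb$.
\end{DEF}

The task is to test $\Pb$ against the law $\Qb$ of two independent samples from $\mathcal S(n,\frac{\lambda s}n,\epsilon)$. Below the Kesten--Stigum threshold, that is for $\epsilon^2\lambda s<1$, Chen, Ding, Gong and Li \cite{CDGL24} gave evidence that $\sqrt\alpha$ is still the computational barrier. In \cite{CDGL25} the same authors proved that the barrier can be crossed whenever $\epsilon^2\lambda s>1$. We give a short proof of that result, in the following form.

\begin{thm}\label{thm:main}
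For $\epsilon\in(0,1)$ and $\Delta>0$ there are positive constants $\delta=\delta(\Delta)$ and $C=C(\epsilon,\Delta)$ with the following property. For all fixed $\lambda,s$ with $\epsilon^2\lambda s\ge1+\Delta$ and $s>\sqrt\alpha-\delta$, there are a polynomial $f=f(A,B)$ of degree $\Theta(\log n\log\log n)$ and a threshold $\tau=\tau_n$ such that
\begin{equation}\label{eq:success}
\Pb(f<\tau)+\Qb(f\ge\tau)\to0\qquad\text{as }n\to\infty.
\end{equation}
Moreover, a randomized algorithm using $O(n^C)$ arithmetic operations computes a statistic $\widetilde f$ that also satisfies \eqref{eq:success}, and $\widetilde f-f\to0$ in probability under both $\Pb$ and $\Qb$.
\end{thm}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem~1.3]{CDGL25}. It adds that $\delta$ does not depend on $\epsilon$. In fact one can take $\delta=c\,(\Delta/(1+\Delta))^{12}$ for an absolute constant $c>0$; see Remark~\ref{rem:delta}.
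\end{remark}

\begin{remark}
No result of \cite{CDGL24,CDGL25} is used. Apart from textbook facts about graphs and Hoeffding's inequality, the only external input is one classical identity for the generating function of rooted trees (Lemma~\ref{lem:otter}).
\end{remark}

\subsection{Other related works}

\textbf{Community recovery.} Weak recovery in $\mathcal S(n,\frac dn,\epsilon)$ is possible exactly when $\epsilon^2d>1$ \cite{MNS15,Mas14,MNS18}. These works introduced cycle counts, self-avoiding paths and non-backtracking paths as tools for the model. Hopkins and Steurer \cite{HS17} analyzed signed counts of self-avoiding paths of logarithmic length by the second moment method, and evaluated them by color coding \cite{AYZ95}. Our treatment of long cycles follows this line of work.

\smallskip\noindent\textbf{Tree counting.} Signed tree counts, weighted according to their automorphisms, are the basis of the test in \cite{MWXY24}. The chandeliers of \cite{MWXY23} are an earlier family assembled from rooted trees without loss in the exponential growth rate. Ganassali, Massouli\'e and Semerjian \cite{GMS24} diagonalized the likelihood ratio of correlated Galton--Watson trees in a basis indexed by rooted trees.

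\smallskip\noindent\textbf{Correlated stochastic block models.} Matching and exact recovery at logarithmic degree are studied in \cite{RS21,GRS22,CR24}. The closest work is \cite{CDGL25}. The idea of attaching long paths to a tree, so that one polynomial both estimates communities and detects correlation, is due to that paper. Our cycles are a closed version of its paths.

\subsection{Key challenges and algorithmic innovations}

The statistic of \cite{CDGL25} counts large trees in which many pairs of vertices are joined by long paths. Different decorated trees have correlated counts, because a path of one can run along a branch of another. Controlling this requires a family of trees subject to seven structural conditions, and a long enumeration to show that the family is large. A further argument, involving non-backtracking paths and tangles, makes the statistic computable. We replace these steps as follows.

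\emph{A product family.} We count paths whose $m$ inner vertices each carry a rooted graph, called a letter. The covariance matrix of the counts is, up to a constant and a negligible error, the $m$-th tensor power of a fixed finite matrix indexed by letters. Unwanted correlations are therefore removed by one Gram--Schmidt step on that matrix. If the resulting letters $a$ have correlations $\rho_a$ between $A$ and $B$, then the squared signal-to-noise ratio is of order $(\sum_a\rho_a^2)^m$.

\emph{One extra letter.} A rooted tree $t$ with $|t|$ vertices has $\rho_t=s^{|t|}$, and $\sum_ts^{2|t|}=1$ at $s=\sqrt\alpha$. So trees alone reach Otter's threshold exactly. This reflects the classical description of a doubly rooted tree as a sequence of rooted trees \cite{Joy81}. To pass the threshold we need just one more letter with positive correlation. A cycle of logarithmic length provides it.

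\emph{Local injectivity.} We only require each letter to be embedded injectively and away from its two neighbors on the path. The count is then a product of transfer matrices, and color coding is applied to one cycle at a time.

\subsection{Discussions and perspectives}

We do not expect our $\delta$ to be optimal. Adding letters can only increase $\sum_a\rho_a^2$, and it would be interesting to know whether a richer alphabet reaches the computational threshold. That threshold, the case of more communities, and recovery of $\pi_*$ are all raised in \cite{CDGL25} and are not settled here.

\subsection{Notation and paper organization}

Graphs are identified with their adjacency matrices. For a graph $U$ put $\chi(U)=|V(U)|-|E(U)|$. A set of edges is \emph{even} if every vertex meets an even number of its edges. For a rooted tree $t$, let $|t|$ be its number of vertices and $\Aut(t)$ its number of root-preserving automorphisms. We write $\sigma_e=\sigma_i\sigma_j$ for $e=\{i,j\}$, and $\E_\id$ for expectation in the correlated model given $\pi_*=\id$.

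Throughout, $n$ is large. Asymptotic notation may depend on $\lambda,\epsilon,s,\Delta$ and is uniform in everything else. We write $a\simeq b$ if $|a-b|\le n^{-1+o(1)}$.

Section~\ref{sec:stat} constructs $f$. Sections~\ref{sec:first} and \ref{sec:second} estimate its moments, and Section~\ref{sec:alg} gives the algorithm. One counting lemma is proved in Appendix~\ref{sec:app}.

\section{Main results and discussions}\label{sec:stat}

\subsection{On the assumptions of parameters}

\begin{lemma}[\cite{Ott48}; see also {\cite[Section~VII.5]{FS09}}]\label{lem:otter}
The series $R(x)=\sum_tx^{|t|}$, taken over unlabeled rooted trees, has radius of convergence $\alpha$. It converges at $\alpha$, and $R(\alpha)=1$.
\end{lemma}

Put $\eta=(\Delta/(1+\Delta))^3$. Since $R$ is continuous on $[0,\alpha]$, we can fix $\delta=\delta(\Delta)\in(0,\sqrt\alpha)$ such that $s_0=\sqrt\alpha-\delta$ satisfies $R(s_0^2)+\eta^2s_0^4>1$. We then fix an integer $L=L(\epsilon,\Delta)\ge3$ with
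\begin{equation}\label{eq:L}
L(1-\epsilon^2)\ge1\qquad\text{and}\qquad\sum_{|t|\le L}s_0^{2|t|}+\eta^2s_0^4>1.
\end{equation}
From now on $\epsilon^2\lambda s\ge1+\Delta$ and $s>s_0$. Define
\[
d=\lambda s,\qquad\theta=(\epsilon^2d)^{-1/2},\qquad\ell=\Big\lceil\frac{8\log n}{\log(1+\Delta)}\Big\rceil,\qquad m=\lceil\log\log n\rceil.
\]
We will use that
\begin{equation}\label{eq:params}
d>1,\qquad(1-\theta^2)^3\ge\eta,\qquad\theta^\ell\le n^{-4},\qquad(\log n)^{O(m)}=n^{o(1)}.
\end{equation}

\begin{remark}\label{rem:delta}
The references for Lemma~\ref{lem:otter} also give $1-R(x)=O(\sqrt{\alpha-x})$ as $x\uparrow\alpha$. Hence $\delta=c\eta^4$ is a valid choice for a small absolute constant $c$.
\end{remark}

\subsection{Construction of garlands}

Let $\mathcal T$ be the set of unlabeled rooted trees with at most $L$ vertices, and let $\circ$ be a cycle of length $\ell$ with one vertex as its root. The elements of $\mathcal L=\mathcal T\cup\{\circ\}$ are called \emph{letters}.

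\begin{DEF}[Garland]
Given a word $w=(w_1,\dots,w_m)\in\mathcal L^m$, let $w_0$ and $w_{m+1}$ be the stars with $L+1$ and $L+2$ leaves, rooted at their centers. The \emph{garland} $H_w$ consists of disjoint copies of $w_0,\dots,w_{m+1}$, with roots $v_0,\dots,v_{m+1}$, together with the path $v_0v_1\cdots v_{m+1}$, called the \emph{spine}. The \emph{skeleton} of $H_w$ is the tree obtained by deleting the non-root vertices of all its cycles.
\end{DEF}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt}]
\draw[very thick] (0,0)--(8,0);
\foreach \i in {0,...,5}{\node[dot] at (1.6*\i,0){}; \node at (1.6*\i,-0.35){$v_\i$};}
\foreach \a in {100,130,160,190}{\draw (0,0)--(\a:0.8) node[dot]{};}
\foreach \a in {-10,15,40,65,90}{\draw (8,0)-- ++(\a:0.8) node[dot]{};}
\draw (1.6,0)--(1.6,0.6) node[dot]{}--(1.6,1.2) node[dot]{};
\draw[dashed,thick] (3.2,0.7) circle (0.7);
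\draw (6.4,0)--(6.1,0.7) node[dot]{};
\draw (6.4,0)--(6.7,0.7) node[dot]{};
\end{tikzpicture}
\caption{A garland with $L=3$ and $m=4$. The dashed loop is a cycle of length $\ell$, and $w_3$ is the one-vertex tree.}
\end{figure}

Two properties follow at once from the definition.
\begin{enumerate}
\item[(G1)] The skeleton has $O(m)$ vertices, and all its leaves are leaves of $H_w$.
\item[(G2)] The vertices $v_0$ and $v_{m+1}$ have degrees $L+2$ and $L+3$, both in $H_w$ and in the skeleton. Every other vertex has degree at most $L+1$ in $H_w$.
\end{enumerate}

A map $\phi:V(H_w)\to[n]$ is \emph{admissible} if, for each $0\le i\le m+1$, it is injective on $V(w_i)\cup\{v_{i-1},v_{i+1}\}$, where $v_{-1}$ and $v_{m+2}$ are omitted. Such a map is injective on every cycle and on every closed neighborhood. In particular, it sends paths to non-backtracking walks.

For $M\in\{A,B\}$ put $\overline M_{ij}=(M_{ij}-d/n)/\sqrt d$ for $i\ne j$, and $\overline M_{ii}=0$. Let $c_t=\Aut(t)^{-1/2}$ for every rooted tree $t$, and let $c_\circ=n\theta^\ell$. The signed count of $H_w$ is
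\begin{equation}\label{eq:X}
X_w(M)=\sum_{\phi\text{ admissible}}Y_w(\phi;M),\qquad Y_w(\phi;M)=\frac1{\sqrt n}\prod_{i=0}^{m+1}c_{w_i}\prod_{e\in E(H_w)}\overline M_{\phi(e)}.
\end{equation}
It does not change when the vertices of $M$ are relabeled. We extend $w\mapsto X_w$ multilinearly, so that each $w_i$ may be a formal linear combination of letters.

\subsection{Choices of letters and weights}

For $t\in\mathcal T$, let $\emb(t)$ be the number of root-preserving embeddings of $t$ in $\circ$. It is $1$ if $|t|=1$, it is $2$ if $t$ is a path with at least one edge (rooted anywhere), and it is $0$ otherwise. Put
\[
b_t=c_t\,\emb(t)\,(\epsilon\theta)^{|t|-1},\qquad N_0=1,\qquad N_k=2(k+1)\quad(k\ge1).
\]
For $u\in\{s,1\}$ define a symmetric bilinear form on combinations of letters by
\begin{equation}\label{eq:Gamma}
\Gamma_u(t,t')=u^{|t|}\one_{\{t=t'\}},\qquad\Gamma_u(t,\circ)=u^{|t|}b_t,\qquad\Gamma_u(\circ,\circ)=\sum_{k\ge0}N_ku^{k+1}\theta^{2k}.
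\end{equation}
We will see that $\Gamma_1$ describes covariances within one graph and $\Gamma_s$ describes covariances between $A$ and $B$. To make the cycle orthogonal to the trees, set
\[
D_u=\Gamma_u(\circ,\circ)-\sum_{t\in\mathcal T}u^{|t|}b_t^2,\qquad\star=D_1^{-1/2}\Big(\circ-\sum_{t\in\mathcal T}b_t\,t\Big),\qquad\mathcal A=\mathcal T\cup\{\star\},
\]
and put $\rho_t=s^{|t|}$ for $t\in\mathcal T$ and $\rho_\star=D_s/D_1$.

\begin{lemma}\label{lem:alphabet}
We have $D_1>0$ and $\eta s^2\le\rho_\star\le1$. For $a,a'\in\mathcal A$,
\[
\Gamma_1(a,a')=\one_{\{a=a'\}},\qquad\Gamma_s(a,a')=\rho_a\one_{\{a=a'\}}.
\]
Moreover, the constant $Z=\sum_{a\in\mathcal A}\rho_a^2$ satisfies $Z>1$.
\end{lemma}

\begin{proof}
A rooted path with $k\ge1$ edges is specified by the unordered pair of lengths $k_1,k_2\ge0$ of its two arms, with $k_1+k_2=k$. It has $c_t^2\emb(t)^2=4$ if $k_1\ne k_2$, and $c_t^2\emb(t)^2=2$ if $k_1=k_2$. Hence $\sum_{|t|=k+1}b_t^2=N_k(\epsilon\theta)^{2k}$ for $0\le k<L$, and
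\[
D_u=\sum_{k\ge1}2(k+1)\,u^{k+1}\theta^{2k}\big(1-\epsilon^{2k}\one_{\{k<L\}}\big).
\]
All terms are positive, so $0<D_s\le D_1$. The term $k=1$ gives $D_s\ge4s^2\theta^2(1-\epsilon^2)$. By the first condition in \eqref{eq:L}, the last bracket is at most $k(1-\epsilon^2)$ for every $k$. Thus
\[
D_1\le(1-\epsilon^2)\sum_{k\ge1}2k(k+1)\theta^{2k}=\frac{4\theta^2(1-\epsilon^2)}{(1-\theta^2)^3}.
\]
By \eqref{eq:params} we get $\rho_\star\ge\eta s^2$, and the second condition in \eqref{eq:L} gives $Z>1$. Finally, \eqref{eq:Gamma} gives $\Gamma_u(\star,t)=0$ and $\Gamma_u(\star,\star)=D_u/D_1$.
\end{proof}

For $w\in\mathcal A^m$ write $\rho_w=\prod_{i=1}^m\rho_{w_i}$, so that $\sum_w\rho_w^2=Z^m$. Our statistic is
\begin{equation}\label{eq:f}
f(A,B)=\sum_{w\in\mathcal A^m}\rho_w\,X_w(A)\,X_w(B).
\end{equation}
Its leading terms come from the garland with $m$ cycles, and they have positive coefficients. So its degree is $2(m\ell+m+2L+4)=\Theta(\log n\log\log n)$.

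\begin{thm}\label{thm:moments}
With $\kappa=s^{2L+4}$,
\[
\E_\Pb[f]=\kappa Z^m+o(1),\qquad\Var_\Pb[f]\le2Z^m+o(1),\qquad\E_\Qb[f^2]=Z^m+o(1).
\]
\end{thm}

Since $Z^m\to\infty$, Chebyshev's inequality shows that $f/Z^m$ converges in probability to $\kappa$ under $\Pb$ and to $0$ under $\Qb$. This gives \eqref{eq:success} with $\tau=\kappa Z^m/2$.

\subsection{Discussions}

Removing the root from a copy of $\circ$ leaves a long path between two neighbors of the root. Above the Kesten--Stigum threshold, the signed count of such paths carries information on whether these two neighbors have the same label. The shape of the local tree carries no such information. This is why the cycle is not a combination of trees.

The two stars play a different role. They force two garlands that overlap substantially to have the same spine with the same orientation. A cycle can still run along a branch of the other garland, but only along the letter in the same position. This effect is the entry $\Gamma_u(t,\circ)$, which we compute exactly. The stars cost a constant factor in the mean, however large $m$ is.

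\section{Estimation of first moment}\label{sec:first}

This section proves the first estimate of Theorem~\ref{thm:moments}.

\begin{proposition}\label{prop:first}
We have $\E_\Pb[f]\simeq\kappa Z^m$.
\end{proposition}

We deduce it from a formula for products of two or four counts, which will also give the second moments. Fix $q\in\{2,4\}$, words $w^1,\dots,w^q\in\mathcal L^m$ and symbols $M^1,\dots,M^q\in\{A,B\}$. Let $\mathbf H$ be the disjoint union of the garlands $H^j=H_{w^j}$. For a map $\phi:V(\mathbf H)\to[n]$ whose restriction $\phi^j$ to each $H^j$ is admissible, put
\[
\mu(\phi)=\E_\id\Big[\prod_{j=1}^qY_{w^j}(\phi^j;M^j)\Big].
\]
Let $u_{jk}=1$ if $M^j=M^k$ and $u_{jk}=s$ otherwise. Finally, let $K_u(w,w')=u^{2L+4}\prod_{i=1}^m\Gamma_u(w_i,w_i')$.

\begin{lemma}\label{lem:wick}
We have $\sum_\phi|\mu(\phi)|\le n^{o(1)}$ and
\begin{equation}\label{eq:wick}
\E_\Pb\Big[\prod_{j=1}^qX_{w^j}(M^j)\Big]=\sum_\phi\mu(\phi)\simeq\sum_{\mathcal P}\prod_{\{j,k\}\in\mathcal P}K_{u_{jk}}(w^j,w^k),
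\end{equation}
where $\mathcal P$ ranges over the partitions of $\{1,\dots,q\}$ into pairs.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
A word in $\mathcal A^m$ is a combination of words in $\mathcal L^m$ whose coefficients have absolute sum $e^{O(m)}=n^{o(1)}$. By multilinearity, the two outer expressions in \eqref{eq:wick} are therefore related by $\simeq$ also for words in $\mathcal A^m$. For such words, Lemma~\ref{lem:alphabet} gives
\begin{equation}\label{eq:diag}
K_1(w,w')=\one_{\{w=w'\}},\qquad K_s(w,w')=\kappa\rho_w\one_{\{w=w'\}}.
\end{equation}
Thus $\E_\Pb[X_w(A)X_w(B)]\simeq\kappa\rho_w$. Multiply by $\rho_w$ and sum over the $e^{O(m)}$ words.
\end{proof}

It remains to prove Lemma~\ref{lem:wick}. The equality in \eqref{eq:wick} holds because $X_w$ is invariant under relabeling. For the rest we start with the moments of one edge.

\begin{lemma}\label{lem:edge}
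For a pair $e$ and integers $a,b\ge0$ with $1\le a+b=O(m\ell)$, we have $n\,\E_\id[\overline A_e^{\,a}\,\overline B_e^{\,b}\mid\sigma]=x+y\sigma_e$, where
\[
(x,y)=\begin{cases}(0,\theta^{-1})&\text{if }a+b=1,\\[2pt] d^{\,1-(a+b)/2}\,s^{\one_{\{ab>0\}}}\,(1,\epsilon)+O\big((a+b)/n\big)&\text{if }a+b\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
Given $\sigma$, each of $A_e$ and $B_e$ equals $1$ with probability $p_e=(1+\epsilon\sigma_e)d/n$, and both equal $1$ with probability $sp_e$. The first case follows, since $\epsilon\sqrt d=\theta^{-1}$. In the second case, $(A_e-d/n)^a(B_e-d/n)^b=1+O((a+b)/n)$ when all the variables that appear equal $1$. Every other outcome contributes $O(n^{-2})$ to the expectation of this product.
\end{proof}

The \emph{shape} of $\phi$ is the partition $\Pi$ of $V(\mathbf H)$ into the fibers of $\phi$. It determines the simple graph $U=\phi(\mathbf H)$ up to the names of its vertices. An edge of $U$ is \emph{single} if it is the image of exactly one edge of $\mathbf H$. Define
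\begin{align*}
r&=\text{the number of cycles in }\mathbf H,\\
z&=\text{the number of these cycles whose image has no single edge},\\
h&=q-\chi(U).
\end{align*}
Note that $r\le4m$. Since $U$ has at most $q$ components, we have $h\ge0$, and the cycle space of $U$ has dimension at most $h$. So $U$ has at most $2^h$ even edge sets.

Given $\sigma$ and $\pi_*=\id$, the pairs $(A_e,B_e)$ are independent. Lemma~\ref{lem:edge} assigns a factor $(x_e+y_e\sigma_e)/n$ to each $e\in E(U)$. The expectation of $\prod_{e\in F}\sigma_e$ is $1$ if $F$ is even and $0$ otherwise. Hence $\mu(\phi)$ depends only on the shape. There are $n(n-1)\cdots(n-|V(U)|+1)$ maps of shape $\Pi$, and $|V(U)|=O(m\ell)$, so their total contribution is
\begin{equation}\label{eq:val}
\val(\Pi)=\big(1+O(m^2\ell^2/n)\big)\;\mathbf c\;n^{r+q/2-h}\,\theta^{r\ell}\sum_{F\subset E(U)\text{ even}}\ \prod_{e\in F}y_e\prod_{e\notin F}x_e.
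\end{equation}
Here $\mathbf c\le1$ is the product of the weights $c_t$ of all tree letters and stars in $\mathbf H$.

We draw two conclusions from \eqref{eq:val}. First, a single edge has $x_e=0$, so only sets $F$ containing every single edge contribute. An even set contains no pendant edge. Therefore
\begin{equation}\label{eq:leaf}
\val(\Pi)\ne0\quad\Longrightarrow\quad\text{every leaf of $\mathbf H$ has the same image as some other vertex of $\mathbf H$.}
\end{equation}
Second, there are at most $(r-z)\ell+O(m)$ single edges, and each contributes $\theta^{-1}$. Since $d>1$, the factors from the other edges have product $O(1)$. Using $\theta^\ell\le n^{-4}$ we get
\begin{equation}\label{eq:bound}
|\val(\Pi)|\le2^h\,n^{r+q/2-h-4z+o(1)}.
\end{equation}
The next lemma, proved in Appendix~\ref{sec:app}, says that there are few shapes.

\begin{lemma}\label{lem:count}
For each $h\ge0$, at most $n^{o(1)}(\log n)^{9h}$ shapes have $q-\chi(U)=h$.
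\end{lemma}

We now describe the shapes that matter.

\begin{DEF}
Let $a$ and $a'$ be letters or stars. An \emph{overlap} of $a$ and $a'$ is a root-preserving isomorphism from a subtree of $a$ to a subtree of $a'$. The subtrees must contain the roots and have at most $\ell-2$ edges, and if $a$ or $a'$ is a tree, then its subtree must be the whole of it.

A shape is \emph{principal} if it arises as follows. Partition $\{1,\dots,q\}$ into pairs. For each pair $\{j,k\}$ and each $0\le i\le m+1$, glue $w^j_i$ to $w^k_i$ along an overlap. Make no other identifications.
\end{DEF}

\begin{lemma}\label{lem:nonprincipal}
The sum of $|\val(\Pi)|$ over all non-principal shapes is at most $n^{-1+o(1)}$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $h>r+q/2$.} By \eqref{eq:bound}, Lemma~\ref{lem:count} and \eqref{eq:params}, these shapes contribute at most
\[
n^{o(1)}\sum_{i\ge1}\big(2(\log n)^9\big)^{r+q/2+i}\,n^{-i}=n^{-1+o(1)}.
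\]

The remaining shapes have $h=O(m)$. There are $n^{o(1)}$ of them, and $2^h=n^{o(1)}$, so we can treat them one at a time. From each of the $r-z$ cycles that has an edge with single image, delete one such edge. Each $H^j$ becomes a connected spanning subgraph $T^j$. The union $U^-$ of the graphs $\phi(T^j)$ is $U$ with exactly $r-z$ edges removed, so
\begin{equation}\label{eq:chi}
q-h+r-z=\chi(U^-)\le\#\{\text{components of $U^-$ that are trees}\}\le q.
\end{equation}

\textbf{Case 2: $h\le r+q/2$ and $z\ge1$.} By \eqref{eq:chi} we have $r-h\le z$. Then \eqref{eq:bound} gives $|\val(\Pi)|\le n^{q/2-3z+o(1)}\le n^{-1+o(1)}$.

\textbf{Case 3: $h\le r+q/2$ and $z=0$.} Suppose that $\val(\Pi)\ne0$. We show that $\Pi$ is principal.

Each $T^j$ is now a tree, and by \eqref{eq:chi} at least $q/2$ components of $U^-$ are trees. If $\phi(T^j)$ lies in such a component, then $\phi$ is injective on $H^j$. Indeed, $\phi$ sends paths to non-backtracking walks, and a non-backtracking walk in a tree never repeats a vertex. By \eqref{eq:leaf}, this component must then contain the image of a second garland. It follows that $U^-$ consists of exactly $q/2$ trees, each the union of exactly two of the $\phi(T^j)$.

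Consider one such pair $\{j,k\}$, and identify $H^j$ and $H^k$ with their images. The deleted edges are single, so $J=H^j\cap H^k$ equals $T^j\cap T^k$. This is an intersection of two subtrees of a tree, so it is a tree. By \eqref{eq:leaf} it contains all leaves of $H^j$ and of $H^k$. By (G1) it therefore contains both skeletons. By (G2), $J$ has exactly one vertex of degree $L+2$ and exactly one of degree $L+3$, and these are the first and last spine vertices of both garlands. The path between them in $J$ is unique, so the two spines coincide vertex by vertex.

Removing the spine edges splits $J$ into the trees $J_i=w^j_i\cap w^k_i$ for $0\le i\le m+1$. If $w^j_i$ or $w^k_i$ is a tree, then it lies in a skeleton and so equals $J_i$. If both are cycles, then $J_i$ has at most $\ell-2$ edges, since otherwise the two cycles would coincide and $z$ would be positive. Thus each $J_i$ is an overlap, and $\Pi$ is principal.
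\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wick}]
We evaluate \eqref{eq:val} for a principal shape. The two garlands of each pair meet in a tree, so $\chi(U)=q/2-r$ and the power of $n$ in \eqref{eq:val} is zero. The edges of these intersection trees have two preimages each. All other edges are single and lie on the cycles.

The mod $2$ sum $F$ of the images of the $r$ cycles is even and contains every single edge. No other even set does, because the non-single edges form a forest. So the sum in \eqref{eq:val} has one nonzero term.

Fix a pair $\{j,k\}$ and put $u=u_{jk}$. By Lemma~\ref{lem:edge}, up to a factor $1+O(1/n)$, a shared edge contributes $u\epsilon$ if it lies on exactly one of the cycles, and $u$ otherwise. Each cycle has a normalization $\theta^\ell$, and each of its single edges contributes $\theta^{-1}$. This leaves one factor $\theta$ for each of its shared edges. Including the weights $c_t$, the overlaps with $p$ edges contribute as follows.
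\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{glued graphs}&\text{number of overlaps}&\text{contribution of each}\\\hline
t,\ t'&\Aut(t)\,\one_{\{t=t'\}}\quad(p=|t|-1)&c_t^2\,u^p\\
t,\ \circ&\emb(t)\quad(p=|t|-1)&c_t\,(u\epsilon\theta)^p\\
\circ,\ \circ&N_p\quad(0\le p\le\ell-2)&(u\theta^2)^p
\end{array}
\]
In the last row, for $p\ge1$, there are $p+1$ paths with $p$ edges through the root of the first cycle, and each has two embeddings in the second.

For $1\le i\le m$, sum over the overlaps at position $i$ and include the factor $u$ of the spine edge $v_{i-1}v_i$. By \eqref{eq:Gamma} the result is $\Gamma_u(w^j_i,w^k_i)$, apart from an omitted tail of size $O(\ell\theta^{2\ell})$. The two stars and the last spine edge give $u^{L+1}u^{L+2}u=u^{2L+4}$.

The accumulated relative error of each shape is $O(m^2\ell^2/n)$. All principal shapes have positive value, and $K_u\le e^{O(m)}$. Hence their total value is $\simeq$ the right side of \eqref{eq:wick}, and it is at most $n^{o(1)}$. Since $\sum_\phi|\mu(\phi)|=\sum_\Pi|\val(\Pi)|$, both claims now follow from Lemma~\ref{lem:nonprincipal}.
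\end{proof}

\section{Estimation of second moment}\label{sec:second}

Together with Proposition~\ref{prop:first}, the next statement completes the proof of Theorem~\ref{thm:moments}.

\begin{proposition}
\textup{(1)} $\E_\Qb[f^2]\simeq Z^m$. \quad\textup{(2)} $\Var_\Pb[f]\le2Z^m+o(1)$.
\end{proposition}

\begin{proof}
(1) Under $\Qb$ the two graphs are independent, and each has the law that $A$ has under $\Pb$. By \eqref{eq:wick} with $q=2$ and \eqref{eq:diag},
\[
\E_\Qb[f^2]=\sum_{w,w'\in\mathcal A^m}\rho_w\rho_{w'}\,\E_\Pb[X_w(A)X_{w'}(A)]^2\simeq\sum_w\rho_w^2=Z^m.
\]

(2) By \eqref{eq:wick} with $q=4$ and \eqref{eq:diag}, the three pairings give
\[
\E_\Pb[X_w(A)X_w(B)X_{w'}(A)X_{w'}(B)]\simeq\kappa^2\rho_w\rho_{w'}+\one_{\{w=w'\}}+\kappa^2\rho_w^2\one_{\{w=w'\}}.
\]
Multiply by $\rho_w\rho_{w'}$ and sum over $w,w'\in\mathcal A^m$. The first term yields $\kappa^2Z^{2m}$, which is $\simeq\E_\Pb[f]^2$ by Proposition~\ref{prop:first}. Each of the other two yields at most $Z^m$.
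\end{proof}

\section{Approximating the statistic}\label{sec:alg}

Only the cycles are too large for exhaustive search. We handle them by color coding \cite{AYZ95}, with enough colorings that all $\ell$-sets are counted almost equally often, as in the balanced hash families of Alon and Gutner \cite{AG10}.

Let $\gamma=\ell!/\ell^\ell\ge e^{-\ell}$ and $\Lambda=\lceil n^3e^{2\ell}\rceil$. Draw independent uniform colorings $\xi_1,\dots,\xi_\Lambda:[n]\to[\ell]$. For an $\ell$-element set $V\subset[n]$, put
\[
g(V)=\frac1{\gamma\Lambda}\,\#\{i:\xi_i\text{ is injective on }V\}.
\]
For $w\in\mathcal L^m$, define $\widetilde X_w$ by multiplying the term $Y_w(\phi;M)$ in \eqref{eq:X} by $\prod_{i:w_i=\circ}g(\phi(V(w_i)))$. Extend multilinearly, and define $\widetilde f$ by \eqref{eq:f} with $\widetilde X_w$ in place of $X_w$.

\begin{lemma}\label{lem:approx}
Under both $\Pb$ and $\Qb$, we have $\widetilde f-f\to0$ in probability.
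\end{lemma}

\begin{proof}
A uniform coloring is injective on $V$ with probability $\gamma$. By Hoeffding's inequality, $|g(V)-1|>1/n$ has probability at most $2\exp(-2\Lambda\gamma^2/n^2)\le2e^{-2n}$. There are at most $2^n$ sets $V$, so with probability $1-o(1)$ we have $|g(V)-1|\le1/n$ for all of them. Fix such colorings.

Write $f$ as a combination of products $X_w(A)X_{w'}(B)$ with $w,w'\in\mathcal L^m$. The coefficients have absolute sum $e^{O(m)}$. Passing to $\widetilde f$ multiplies each term $Y_w(\phi;A)Y_{w'}(\phi';B)$ by a deterministic factor $1+O(m/n)$. Now expand $(\widetilde f-f)^2$ and take expectations term by term. Under $\Pb$, after we condition on $\pi_*$ and undo the relabeling of $B$, each product of four $Y$'s has expectation $\mu(\cdot)$ with $q=4$. Under $\Qb$ its expectation is a product of two values $\mu(\cdot)$ with $q=2$. In both cases the bound $\sum_\phi|\mu(\phi)|\le n^{o(1)}$ of Lemma~\ref{lem:wick} gives
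\[
\E\big[(\widetilde f-f)^2\big]\le e^{O(m)}\,(m/n)^2\,n^{o(1)}=o(1).\qedhere
\]
\end{proof}

To compute $\widetilde f$, fix $M\in\{A,B\}$. For a letter or star $a$, a vertex $y$ and a set $I\subset[n]$ with $|I|\le2$, put
\[
W_a(y;I)=c_a\sum_\psi\prod_{e\in E(a)}\overline M_{\psi(e)}.
\]
The sum is over injective maps $\psi:V(a)\to[n]\setminus I$ that send the root to $y$. When $a=\circ$, each term has the extra factor $g(\psi(V(a)))$. Define $W_\star$ by linearity. By the definition of admissible maps, for every $w\in\mathcal A^m$,
\begin{multline}\label{eq:transfer}
\widetilde X_w(M)=\frac1{\sqrt n}\sum_{x_0,\dots,x_{m+1}\in[n]}W_{w_0}(x_0;\{x_1\})\,W_{w_{m+1}}(x_{m+1};\{x_m\})\prod_{i=0}^m\overline M_{x_ix_{i+1}}\\
\times\prod_{i=1}^m\one_{\{x_{i-1}\ne x_{i+1}\}}W_{w_i}(x_i;\{x_{i-1},x_{i+1}\}).
\end{multline}

\begin{algorithm}[ht]
\caption{Computation of $\widetilde f(A,B)$}\label{alg}
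\begin{algorithmic}[1]
\STATE Draw the colorings $\xi_1,\dots,\xi_\Lambda$.
\STATE For $M\in\{A,B\}$, tabulate $W_a$ for the trees in $\mathcal T$ and the two stars by exhaustive search.
\STATE For $M\in\{A,B\}$, tabulate $W_\circ$ using \eqref{eq:dp} below, and then $W_\star$.
\STATE For each $w\in\mathcal A^m$, evaluate $\widetilde X_w(A)$ and $\widetilde X_w(B)$ using \eqref{eq:transfer}.
\STATE Output $\sum_w\rho_w\widetilde X_w(A)\widetilde X_w(B)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} uses $O(n^C)$ arithmetic operations for some $C=C(\epsilon,\Delta)$.
\end{lemma}

\begin{proof}
The graphs in Step~2 have at most $L+3$ vertices, so this step takes $O(n^{L+5})$ operations.

For Step~3, fix a coloring $\xi$, a set $I$ and a vertex $y\notin I$. For $Q\subset[\ell]$, let $P(Q,x)$ be the sum of $\prod_e\overline M_e$ over the paths from $y$ to $x$ that avoid $I$ and whose vertices are mapped bijectively onto $Q$ by $\xi$. For $|Q|=1$ we have $P(Q,x)=\one_{\{x=y,\,Q=\{\xi(y)\}\}}$. For $|Q|\ge2$,
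\begin{equation}\label{eq:dp}
P(Q,x)=\one_{\{x\notin I,\ \xi(x)\in Q\}}\sum_{x'}P(Q\setminus\{\xi(x)\},x')\,\overline M_{x'x}.
\end{equation}
Then $W_\circ(y;I)$ is $c_\circ/(\gamma\Lambda)$ times the sum of $\sum_xP([\ell],x)\overline M_{xy}$ over the $\Lambda$ colorings. The total cost is $O(\Lambda2^\ell n^5)$, a power of $n$ whose exponent depends only on $\Delta$.

In Step~4, each factor of \eqref{eq:transfer} involves at most three consecutive indices. Summing out $x_0,x_1,\dots$ in turn, with a table indexed by the next two, takes $O(mn^3)$ operations per word. There are $n^{o(1)}$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:moments} and Lemma~\ref{lem:approx}, both $f/Z^m$ and $\widetilde f/Z^m$ converge in probability to $\kappa>0$ under $\Pb$ and to $0$ under $\Qb$. So both statistics satisfy \eqref{eq:success} with $\tau=\kappa Z^m/2$. The degree of $f$ was computed after \eqref{eq:f}, and Lemma~\ref{lem:time} bounds the running time.
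\end{proof}

\appendix
\section{Preliminary results on graphs}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We specify a shape in three steps.

First choose its restriction to the $q$ skeletons. These have $O(m)$ vertices in total, so there are $m^{O(m)}=n^{o(1)}$ choices. Their image $U_0$ has at most $q$ components, so $\chi(U_0)\le q$.

Next build $U$ from $U_0$ by adding the images of the $r$ cycles one at a time. Cut the current cycle at those of its vertices that are already present; its root is one of them. Each piece is either an edge already present or an \emph{ear}. An ear is a path, possibly closed, whose ends are present and whose edges and inner vertices are new. Each ear lowers $\chi$ by one, so there are $\chi(U_0)-\chi(U)\le h$ ears in all. An ear is specified by its two ends and its length, which gives at most $|V(\mathbf H)|^3\le(\log n)^6$ choices. Hence this step has at most $2(\log n)^{6h}$ outcomes.

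Finally, choose the map from each cycle to $U$. The image of the root is already known, so this map is determined by its set of image edges and an orientation. That set is even, which leaves at most $2\cdot2^h$ choices per cycle. Since $2^r\le2^{4m}\le(\log n)^3$, this step has at most $(\log n)^{3h+3}$ outcomes. Multiplying the three bounds proves the lemma.
\end{proof}

\begin{thebibliography}{MWXY24}
\small

\bibitem[AG10]{AG10}
N. Alon and S. Gutner. Balanced families of perfect hash functions and their applications. \emph{ACM Transactions on Algorithms}, 6(3), 2010.

\bibitem[AYZ95]{AYZ95}
N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem[CR24]{CR24}
S. Chai and M. Z. R\'acz. Efficient graph matching for correlated stochastic block models. In \emph{Advances in Neural Information Processing Systems}, volume 37, 2024.

\bibitem[CDGL24]{CDGL24}
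G. Chen, J. Ding, S. Gong, and Z. Li. A computational transition for detecting correlated stochastic block models by low-degree polynomials. arXiv:2409.00966.

\bibitem[CDGL25]{CDGL25}
G. Chen, J. Ding, S. Gong, and Z. Li. Detecting correlation efficiently in stochastic block models: breaking Otter's threshold in the entire supercritical regime. arXiv:2503.06464.

\bibitem[DDL23]{DDL23}
J. Ding, H. Du, and Z. Li. Low-degree hardness of detection for correlated Erd\H{o}s--R\'enyi graphs. arXiv:2311.15931.

\bibitem[FS09]{FS09}
P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[GMS24]{GMS24}
L. Ganassali, L. Massouli\'e, and G. Semerjian. Statistical limits of correlation detection in trees. \emph{Annals of Applied Probability}, 34(4):3701--3734, 2024.

\bibitem[GRS22]{GRS22}
J. Gaudio, M. Z. R\'acz, and A. Sridhar. Exact community recovery in correlated stochastic block models. In \emph{Proceedings of COLT}, pages 2183--2241, 2022.

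\bibitem[HS17]{HS17}
S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. In \emph{Proceedings of FOCS}, pages 379--390, 2017.

\bibitem[Joy81]{Joy81}
A. Joyal. Une th\'eorie combinatoire des s\'eries formelles. \emph{Advances in Mathematics}, 42(1):1--82, 1981.

\bibitem[MWXY23]{MWXY23}
C. Mao, Y. Wu, J. Xu, and S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. In \emph{Proceedings of STOC}, pages 1345--1356, 2023.

\bibitem[MWXY24]{MWXY24}
C. Mao, Y. Wu, J. Xu, and S. H. Yu. Testing network correlation efficiently via counting trees. \emph{Annals of Statistics}, 52(6):2483--2505, 2024.

\bibitem[Mas14]{Mas14}
L. Massouli\'e. Community detection thresholds and the weak Ramanujan property. In \emph{Proceedings of STOC}, pages 694--703, 2014.

\bibitem[MNS15]{MNS15}
E. Mossel, J. Neeman, and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probability Theory and Related Fields}, 162:431--461, 2015.

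\bibitem[MNS18]{MNS18}
E. Mossel, J. Neeman, and A. Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 38(3):665--708, 2018.

\bibitem[Ott48]{Ott48}
R. Otter. The number of trees. \emph{Annals of Mathematics}, 49(3):583--599, 1948.

\bibitem[PG11]{PG11}
P. Pedarsani and M. Grossglauser. On the privacy of anonymized networks. In \emph{Proceedings of KDD}, pages 1235--1243, 2011.

\bibitem[RS21]{RS21}
M. Z. R\'acz and A. Sridhar. Correlated stochastic block models: exact graph matching with applications to recovering communities. In \emph{Advances in Neural Information Processing Systems}, volume 34, 2021.

\end{thebibliography}

\end{document}
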